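\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\inl{\mathit{inl}}
\newcommand\inr{\mathit{inr}}
\newcommand\inlr{\mathit{inlr}}
\newcommand\ML{\mathsf{ML}}
\newcommand\Skv{\mathsf{Skv}}
\newcommand\Log{\mathrm{Log}}
\newcommand\dn{{\downarrow}}
\newcommand\dis{\curlyvee}
\newcommand\imp{\Rightarrow}
\newcommand\pair[2]{\langle #1,#2\rangle}

\begin{document}

\title{Medvedev's logic is not axiomatizable by Yankov formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We transfer to Kripke frames the disjunction of D\'iaz-Caro and Dowek, whose
third introduction rule keeps a proof of each disjunct: the disjunction of two
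frames $F$ and $G$ is $F\uplus G\uplus(F\times G)$. The Medvedev frames are the
iterated disjunctions of a point, and we draw three consequences for Medvedev's
logic of finite problems. First, neither this logic nor its modal counterpart
can be axiomatized by Yankov formulas. This answers a question asked by
Shehtman in 1990. Second, continuum many logics have exactly the same finite
frames as Medvedev's logic. Finally, it is undecidable whether a finite frame
validates Medvedev's logic, even for frames of height at most $12$. Thus the
recent undecidability theorem for this logic already holds for Yankov formulas.
The three results also hold for Skvortsov's logic of infinite problems.
\end{abstract}

\maketitle

\section{Introduction}

The proposition $\top\vee\top$ usually has two closed irreducible proofs,
$\inl(\star)$ and $\inr(\star)$. D\'iaz-Caro and Dowek \cite{DD} give it a
third one, $\inlr(\star,\star)$, by means of the rule
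\[
  \frac{\Gamma\vdash t:A\qquad\Gamma\vdash u:B}
       {\Gamma\vdash\inlr(t,u):A\vee B}\ \vee\text{-i3.}
\]
With this rule, two proofs of a disjunction can be added without discarding
either of them: the sum of $\inl(t)$ and $\inr(u)$ is $\inlr(t,u)$. A closed
irreducible proof of a disjunction of $n$ copies of $\top$ then amounts to a
non-empty set of disjuncts, and the sum of two such proofs is the union of the
two sets. So these proofs form the ordered set
\[
  M_n=(\mathcal P(\{1,\dots,n\})\setminus\{\varnothing\},\subseteq).
\]

The ordered sets $M_n$ are known as the \emph{Medvedev frames}. The formulas
valid in all of them form Medvedev's logic of finite problems $\ML$
\cite{Medvedev}. This logic has no finite axiomatization \cite{MSS}, and not
even a recursive one \cite{AK,Pawlowski}.

There remains a natural candidate for an axiomatization. Each finite rooted
frame $F$ has a \emph{Yankov formula} $\chi(F)$ \cite{Yankov}, which is the
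weakest axiom that excludes $F$. As $\ML$ is defined by finite frames, we may
hope to axiomatize it by excluding, one by one, the finite frames in which it
fails. Shehtman \cite{Shehtman} asked whether this is so, for $\ML$ and for its
modal counterpart $\ML_\Box$. The question is recalled by Almeida and Knudstorp
\cite[Section~1.1]{AK}. Undecidability does not answer it, because the set of
Yankov axioms is not required to be recursive.

We show that the answer is negative. To do so, we apply the disjunction with
three introductions to arbitrary frames, and not only to copies of a point:
\[
  F\dis G=\{\inl(x)\mid x\in F\}\uplus\{\inr(y)\mid y\in G\}
  \uplus\{\inlr(x,y)\mid x\in F,\ y\in G\}.
\]
The points $\inlr(x,y)$ form a table, with a row for each $x$ and a column for
each $y$. We use this table in three ways.

First, it yields an axiom. In a table, every row meets every column, so a row
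cannot be entirely white while a column is entirely black. This is expressed by
a formula $\varphi$ of $\ML$.

Second, it yields frames of $\ML$, because the finite rooted frames of this
logic are closed under $\dis$. We build an infinite frame that has a white row
and a black column, and therefore refutes $\varphi$. We then show that every
finite image of this frame loses enough information to be the image of a
genuine table. Hence no Yankov formula of $\ML$ detects the failure of
$\varphi$ (Theorem~\ref{thm:main}). By varying the frame, we obtain continuum
many logics with the same finite frames as $\ML$ (Theorem~\ref{thm:continuum}).

Finally, a table can hold a periodic tiling of the plane, in a frame whose
height does not depend on the period. It follows that the finite frames of
$\ML$ form an undecidable set (Theorem~\ref{thm:undecidable}). So the Yankov
formulas of $\ML$ do not axiomatize it, and they cannot be recognized either.

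We begin with the disjunction of frames and its properties
(Section~\ref{sec:frames}). We then apply it to Shehtman's question
(Section~\ref{sec:yankov}), and to the recognition of finite frames
(Section~\ref{sec:finite}).

\subsection*{Related work}
The constructor $\inlr$ comes from \cite{DD}, and the reading of a disjunction
as the set $A\uplus B\uplus(A\times B)$ is developed in \cite{DM}. These papers
are about proof terms, not about intermediate logics, and we borrow their
construction rather than their theorems. On ordered sets, the operation itself
is not new. It is a product with an extremal point removed, as in the join of
simplicial complexes, and logics of such products are studied in \cite{Xiao}.

Maksimova, Skvortsov, and Shehtman \cite{MSS} prove that $\ML$ is not finitely
axiomatizable, and Shehtman \cite{Shehtman} proves the same for its modal
counterparts. Almeida and Knudstorp \cite{AK} and, independently, Pawlowski
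\cite{Pawlowski} prove that $\ML$ is undecidable, by reductions from the
periodic tiling problem. It is also shown in \cite{AK} that Skvortsov's logic
\cite{Skvortsov} is undecidable and differs from $\ML$. The formulas used there
are canonical formulas, a class that suffices to axiomatize every intermediate
logic. Section~\ref{sec:finite} follows these papers in using tilings, and
obtains undecidability and separation with Yankov formulas alone.

The fact that rows meet columns is a form of the Church--Rosser property of
products of modal logics \cite{GS}. For products of three or more modal logics,
the undecidability of the set of finite frames is proved in \cite{HHK}. The use
of the Rieger--Nishimura ladder to restrict the finite images of a frame goes
back to Kuznetsov and Ger\v{c}iu \cite{KG}. The number of logics that share the
finite frames of a given logic is its \emph{degree of the finite model
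property}, a notion introduced in \cite{BBM}.

\section{The disjunction of frames}\label{sec:frames}

\subsection{Frames}

Formulas are built from variables with $\bot$, $\wedge$, $\vee$, and $\imp$,
and $\neg A$ stands for $A\imp\bot$. A \emph{logic} is a set of formulas that
contains intuitionistic logic and is closed under modus ponens and
substitution.

A \emph{frame} is a partially ordered set. We orient frames so that truth is
preserved \emph{downwards}. This is the reverse of the most common convention,
and it lets us order the Medvedev frames by inclusion. Thus a valuation
interprets each variable by a downward closed set, and $x\Vdash A\imp B$ when
every $y\le x$ that forces $A$ forces $B$. A frame \emph{validates} a formula
if all its points force it under all valuations, and \emph{refutes} it
otherwise. The formulas validated by $F$ form a logic $\Log(F)$.

We write $\dn x$ for the frame $\{y\mid y\le x\}$. A frame is \emph{rooted} if
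it has a greatest point, its \emph{root}. A \emph{lower cover} of $x$ is a
maximal point of $\dn x\setminus\{x\}$. The \emph{height} of a finite frame is
the greatest number of points in a chain.

A \emph{morphism} (or p-morphism) is a map $f:G\to F$ such that
$f(\dn x)=\dn f(x)$ for all $x$. Morphisms are monotone and closed under
composition. When $f$ is onto, $F$ is called an \emph{image} of $G$, and
$\Log(G)\subseteq\Log(F)$. A morphism that reaches the root of $F$ is onto.

We use the following classical theorem; see \cite{Yankov} and
\cite[Section~9.4]{CZ}.

\begin{thm}[Yankov formulas]\label{thm:yankov}
From each finite rooted frame $F$, one can compute a formula $\chi(F)$ with the
following properties.
\begin{enumerate}
\item A frame $G$, finite or not, refutes $\chi(F)$ if and only if $F$ is an
image of $\dn z$ for some $z\in G$.
\item For every logic $L$, the frame $F$ validates $L$ if and only if
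$\chi(F)\notin L$.
\end{enumerate}
\end{thm}

A logic is \emph{axiomatizable by Yankov formulas} if it is the least logic
containing some set of formulas of the form $\chi(F)$.

\begin{defi}[Medvedev's and Skvortsov's logics]
For a non-empty set $I$, let $M_I$ be the frame of the non-empty subsets of
$I$, ordered by inclusion. The logic $\ML$ is the intersection of the logics
$\Log(M_I)$ for $I$ finite. The logic $\Skv$ is their intersection for all $I$,
so that $\Skv\subseteq\ML$. A frame is \emph{covered} if it is an image of
$M_I$ for some finite $I$.
\end{defi}

\begin{defi}[Disjunction of frames]
Let $F$ and $G$ be frames. Add a new least point $0$ to each of them. The frame
$F\dis G$ is the set of the pairs $\pair xy\neq\pair00$, with
$x\in F\cup\{0\}$ and $y\in G\cup\{0\}$, ordered componentwise.
\end{defi}

For $x\in F$ and $y\in G$, the pairs $\pair x0$, $\pair0y$, and $\pair xy$ are
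the points $\inl(x)$, $\inr(y)$, and $\inlr(x,y)$ of the introduction. The
points of an iterated disjunction are the tuples with at least one component
different from $0$.

\subsection{Properties}

The covered frames are the finite rooted frames of $\ML$
(Proposition~\ref{prop:covered}). They are closed under disjunction
(Proposition~\ref{prop:dis}), and they include all the finite rooted frames
with a least point (Proposition~\ref{prop:least}). In a frame $M_I$, the two
components of a point can also be accessed by formulas
(Proposition~\ref{prop:restriction}). These facts are essentially known, the
third one from \cite{MSS}, and we include their short proofs.

\begin{prop}[Covered frames]\label{prop:covered}
A finite rooted frame validates $\ML$ if and only if it is covered. If $F$ is
covered, then so are its images and the frames $\dn z$, for $z\in F$.
\end{prop}

\begin{proof}
In $M_I$, we have $\dn X=M_X$. The first claim thus follows from
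Theorem~\ref{thm:yankov}. Images of covered frames are covered by composition.
If $f:M_I\to F$ is a morphism and $f(X)=z$, then $f$ maps $M_X$ onto $\dn z$.
\end{proof}

\begin{prop}[Closure under disjunction]\label{prop:dis}
If $F$ and $G$ are covered, then so is $F\dis G$.
\end{prop}

\begin{proof}
Let $f:M_I\to F$ and $g:M_J\to G$ be onto morphisms, with $I$ and $J$ finite
and disjoint. Put $f(\varnothing)=g(\varnothing)=0$ and
$h(X)=\pair{f(X\cap I)}{g(X\cap J)}$. The subsets of $X\cap I$ and of $X\cap J$
can be chosen independently, and only the empty set is sent to $\pair00$. Hence
$h$ is a morphism from $M_{I\cup J}$ onto $F\dis G$.
\end{proof}

\begin{prop}[Frames with a least point]\label{prop:least}
A finite rooted frame with a least point is covered.
\end{prop}

\begin{proof}
Let $F$ be such a frame. Order the strictly decreasing sequences that start at
its root by letting $\sigma\le\tau$ when $\tau$ is a prefix of $\sigma$, and
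add a least point $o$. We obtain a finite lattice $\Lambda$. The map that sends
each sequence to its last point, and $o$ to the least point of $F$, is a
morphism onto $F$. So it is enough to cover $\Lambda$.

Let $I=\Lambda\uplus\{o'\}$, where $o'$ is a second copy of $o$. For
$X\in M_I$, let $g(X)$ be the meet of $I\setminus X$ in $\Lambda$. The map $g$
is monotone and $g(I)$ is the root. If $y<g(X)$, then $g(X)\ne o$, so $X$
contains both $o$ and $o'$. Hence $X\setminus\{y\}$ is not empty, and
$g(X\setminus\{y\})=y$. Thus $g$ is an onto morphism.
\end{proof}

\begin{prop}[Restriction]\label{prop:restriction}
Consider a valuation on $M_I$, with $I$ arbitrary, and two formulas $A$ and
$B$. Let $J=\{i\in I\mid\{i\}\Vdash\neg A\}$. Then $X\Vdash\neg A\imp B$ if and
only if $X\cap J$ is empty or forces $B$. In particular, this depends only on
$X\cap J$.
\end{prop}

\begin{proof}
If a set forces a formula, then so do its singletons. Hence $Y\Vdash\neg A$ if
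and only if $Y\subseteq J$. The points below $X$ that force $\neg A$ are thus
the non-empty subsets of $X\cap J$.
\end{proof}

\section{Application to Yankov axiomatizations}\label{sec:yankov}

\subsection{Rows and columns}

We first express that rows meet columns.

\begin{defi}[The formula $\varphi$]
Let $q,p_1,p_2,s_0,s_1,u,v$ be variables. For $k\in\{1,2\}$, let
$A_k=\neg q\imp p_k$ and $B_k=\neg\neg q\imp p_k$. The formula $\varphi$ is the
implication whose premise is the conjunction of
\begin{align}
  s_0\wedge s_1&\imp A_1\vee B_1,\label{h:cell}\\
  A_2&\imp u\vee s_1,\label{h:row}\\
  B_2&\imp v\vee s_0,\label{h:col}
\end{align}
and whose conclusion is $(A_2\imp A_1\vee u)\vee(B_2\imp B_1\vee v)$.
\end{defi}

\begin{prop}[Rows meet columns]\label{prop:phi}
We have $\varphi\in\Skv$, and hence $\varphi\in\ML$.
\end{prop}

\begin{proof}
Consider a valuation on $M_I$ and let $J=\{i\mid\{i\}\Vdash\neg q\}$. A
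singleton $\{i\}$ forces $\neg\neg q$ exactly when $i\notin J$. So, by
Proposition~\ref{prop:restriction}, whether a set $U$ forces $A_k$ depends only
on $U\cap J$, and whether it forces $B_k$ depends only on $U\setminus J$.

Assume that $W$ forces the premise of $\varphi$ but not its conclusion. Then
there is a set $S\subseteq W$ that forces $A_2$ but neither $A_1$ nor $u$, and
a set $T\subseteq W$ that forces $B_2$ but neither $B_1$ nor $v$. The sets
$X=S\cap J$ and $Y=T\setminus J$ are not empty, as $S\nVdash A_1$ and
$T\nVdash B_1$.

The set $S\cup Y$ forces $A_2$ and not $u$, so it forces $s_1$ by
\eqref{h:row}. The set $X\cup T$ forces $B_2$ and not $v$, so it forces $s_0$
by \eqref{h:col}. Their common subset $X\cup Y$, which is the point
$\inlr(X,Y)$, thus forces $s_0\wedge s_1$. But it forces neither $A_1$ nor
$B_1$, which contradicts \eqref{h:cell}.
\end{proof}

\subsection{Boards}

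Let $C_3$ be the chain $1<2<3$. Our frames are obtained from $C_3\dis C_3$ by
replacing the four points whose components are both at least $2$ with a larger
ordered set.

\begin{defi}[Board and completion]
A \emph{board} is a rooted frame $H$ with two monotone maps
$\alpha,\beta:H\to\{2,3\}$. The pair $(\alpha(z),\beta(z))$ is the \emph{level}
of $z$, and we require every point to be above or equal to a point of level
$(2,2)$. The points of level $(2,2)$, $(2,3)$, and $(3,2)$ are called
\emph{cells}, \emph{rows}, and \emph{columns}, respectively.

Pairs of natural numbers are ordered componentwise. The \emph{border} of $H$ is
the set of the pairs $(i,j)\neq(0,0)$ that satisfy $\min(i,j)\le1$ and are less
than or equal to the level of the root. The level of the border point $(i,j)$
is $(i,j)$, and $\alpha$ and $\beta$ are extended accordingly.

The \emph{completion} $\widehat H$ is the disjoint union of $H$ and its border,
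with the following order. On $H$, it is the given one. For $e$ in the border
and $z\in\widehat H$, we have $e\le z$ when the level of $e$ is less than or
equal to that of $z$. No point of $H$ is below a border point.
\end{defi}

\begin{defi}[The frames $Z_n$]
For $n\ge5$, the board $H_n$ has
\begin{itemize}
\item two cells $w_0$ and $w_1$,
\item the rows $r_0$, $r_1$, $b_1,\dots,b_n$, $a_1,\dots,a_n$, and $d$,
\item the columns $c$ and $w_2,w_3,w_4,\dots$,
\item and a root $\rho$, of level $(3,3)$.
\end{itemize}
Below the root, its order is generated by
\begin{gather*}
  w_0<r_0,\qquad w_1<r_1,\qquad w_1<c,\qquad w_i<w_j\quad(j\ge i+2),\\
  r_1<b_j,\qquad b_j<a_i\quad(i\ne j),\qquad a_i<d.
\end{gather*}
The frame $Z_n$ is the completion of $H_n$ (Figure~\ref{fig:levels}). For
$N\ge3$, the finite frame $Z_n^N$ is obtained from $Z_n$ by deleting the points
$w_j$ with $j>N$. It is also the completion of a board.
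\end{defi}

\begin{figure}[t]
\[
\renewcommand\arraystretch{1.35}
\begin{array}{c|cccc}
\beta=3&(0,3)&(1,3)&\text{rows}&\rho\\
\beta=2&(0,2)&(1,2)&\text{cells}&\text{columns}\\
\beta=1&(0,1)&(1,1)&(2,1)&(3,1)\\
\beta=0&&(1,0)&(2,0)&(3,0)\\\hline
&\alpha=0&\alpha=1&\alpha=2&\alpha=3
\end{array}
\]
\caption{The points of $Z_n$, arranged by level}\label{fig:levels}
\end{figure}

The white row and the black column of the introduction are $r_0$ and $c$. The
points $w_i$ form a Rieger--Nishimura ladder. The rows $b_j$, $a_i$, and $d$
only serve to distinguish the frames $Z_n$ from each other, in
Section~\ref{sec:continuum}.

\begin{rem}\label{rem:covers}
For $z\ne\rho$, the frame $\dn z$ is finite. So $Z_n$ is well-founded. The
lower covers of $w_2$ are $w_0$ and $(3,1)$. Those of $w_3$ are $w_0$, $w_1$,
and $(3,1)$. For $j\ge4$, those of $w_j$ are $w_{j-3}$ and $w_{j-2}$. Every
other point, apart from $a_1,\dots,a_n$, $d$, and $\rho$, has at most two lower
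covers.
\end{rem}

\begin{prop}[Refutation]\label{prop:refute}
The frame $Z_n$ refutes $\varphi$.
\end{prop}

\begin{proof}
Let $q$ hold where $\alpha=0$, and $p_k$ where $\max(\alpha,\beta)\le k$. Then
$\neg q$ holds exactly where $\beta=0$, and $\neg\neg q$ exactly where
$\alpha=0$. Hence $A_k$ holds exactly where $\alpha\le k$, and $B_k$ exactly
where $\beta\le k$. Let $s_0$, $s_1$, $u$, and $v$ fail exactly at the points
$z$ such that $z\ge w_0$, $z\ge w_1$, $z\ge r_0$, and $z\ge c$, respectively.

A point that forces $s_0\wedge s_1$ is in the border, so it forces $A_1$ or
$B_1$. The only point that forces $A_2$ and not $u$ is $r_0$, and it forces
$s_1$. The only point that forces $B_2$ and not $v$ is $c$, and it forces
$s_0$. Thus $\rho$ forces \eqref{h:cell}, \eqref{h:row}, and \eqref{h:col}. The
points $r_0$ and $c$ show that it forces neither disjunct of the conclusion.
\end{proof}

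\subsection{Finite images}

We now prove that the finite images of $Z_n$ are covered
(Theorem~\ref{thm:images}). The ladder forces every finite image to degenerate
in one of three ways (Proposition~\ref{prop:three}). The first is handled by
Proposition~\ref{prop:least}. For each of the other two, we exhibit a
disjunction of frames that maps onto the image (Propositions~\ref{prop:onesided}
and~\ref{prop:comparable}).

\begin{prop}[Degeneracy]\label{prop:three}
Let $f$ be a morphism from $Z_n$ onto a finite frame $F$. Then at least one of
the following holds.
\begin{enumerate}
\item The frame $F$ has a least point.
\item We have $f(3,0)=f(2,0)$.
\item The points $f(w_0)$ and $f(w_1)$ are comparable.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that none of them holds. Each point of $F$ is above or equal to $f(1,0)$
or $f(0,1)$, and these two points are minimal. As $F$ has no least point, they
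are distinct. We make two observations.

\begin{itemize}
\item[(a)] \emph{If $\alpha(z)=3$ and $\alpha(z')\le2$, then
$f(z)\not\le f(z')$.} Otherwise $f(3,0)\le f(z')$, so $f(3,0)=f(y)$ for some
$y\le z'$. The set $\dn f(3,0)=\{f(1,0),f(2,0),f(3,0)\}$ has $f(1,0)$ as its
only minimal point, so it does not contain $f(0,1)$. Hence $\beta(y)=0$. As
$\alpha(y)\le2$, we get $y\le(2,0)$, and then $f(3,0)=f(2,0)$, a contradiction.

\item[(b)] \emph{For all $i$, we have $f(w_i)\not\le f(3,1)$.} It is enough to
consider the case where $w_i$ is a cell. If $f(w_i)=f(y)$ with $y\le(3,1)$,
then $\alpha(y)\le2$ by (a). So $y$ is below both cells, and $f(w_0)$ and
$f(w_1)$ are comparable, a contradiction.
\end{itemize}

We prove, by induction on $i$, that $f(w_i)$ and $f(w_{i+1})$ are incomparable.
For $i=0$, this is an assumption. Let $i\ge1$.

If $f(w_{i+1})\le f(w_i)$, then $f(w_{i-1})\le f(w_i)$, because
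$w_{i-1}<w_{i+1}$. This contradicts the induction hypothesis.

If $f(w_i)<f(w_{i+1})$, then $f(w_i)$ is the image of a point strictly below
$w_{i+1}$. So $f(w_i)\le f(y)$ for some lower cover $y$ of $w_{i+1}$. By
Remark~\ref{rem:covers}, there are four cases.
\begin{itemize}
\item If $y=(3,1)$, this contradicts (b).
\item If $y=w_{i-1}$, this contradicts the induction hypothesis.
\item If $i=2$ and $y=w_0$, this contradicts (a).
\item If $i\ge3$ and $y=w_{i-2}$, then $f(w_{i-3})\le f(w_i)\le f(w_{i-2})$,
which contradicts the induction hypothesis.
\end{itemize}

This completes the induction. For every $i$, we now have $f(w_i)\le f(w_{i+3})$
and $f(w_{i+2})\not\le f(w_{i+3})$, so $f(w_i)\ne f(w_{i+2})$. Hence
$f(w_0)<f(w_2)<f(w_4)<\cdots$, which is impossible as $F$ is finite.
\end{proof}

\begin{prop}[One-sided boards]\label{prop:onesided}
Let $H$ be a finite board and $f$ a morphism from $\widehat H$ onto $F$. If
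$(3,0)\notin\widehat H$, or if $f(3,0)=f(2,0)$, then $F$ is covered. The same
holds with $(0,3)$ and $(0,2)$ in place of $(3,0)$ and $(2,0)$.
\end{prop}

\begin{proof}
By symmetry, we prove only the first statement. Let $P$ be the chain $1<2$, and
let
\[
  Q=\{y\in\widehat H\mid\alpha(y)\ge2\text{ and }\beta(y)\ge1\}.
\]
The frame $Q$ is rooted and has the least point $(2,1)$. By
Propositions~\ref{prop:least} and~\ref{prop:dis}, the frame $P\dis Q$ is
covered. Put $\beta(0)=0$ and define $g:P\dis Q\to\widehat H$ by
\[
  g\pair iy=
  \begin{cases}
    y&\text{if $i=2$ and $y\in Q$,}\\
    (i,\beta(y))&\text{otherwise.}
  \end{cases}
\]

For $y\in Q$, the map $\beta$ takes all the values $1,\dots,\beta(y)$ on
$Q\cap\dn y$. Indeed, this set contains $y$ and $(2,1)$, and it contains a cell
if $\beta(y)\ge2$. The points of $\widehat H$ outside $Q$ are those with
$\alpha\le1$, the point $(2,0)$, and possibly the point $(3,0)$. It follows
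that
\[
  g(\dn\pair2y)=\dn y\setminus\{(3,0)\}\qquad\text{for $y\in Q$,}
\]
and that $g(\dn p)=\dn g(p)$ for all the other points $p$.

The set $g(\dn\pair2y)$ contains $(2,0)$. So, by the hypothesis, the possible
absence of $(3,0)$ does not change its image under $f$. Thus
$f(g(\dn p))=f(\dn g(p))=\dn f(g(p))$ for all $p$, and $f\circ g$ is a
morphism. It reaches the root of $F$, so $F$ is covered.
\end{proof}

\begin{prop}[Comparable cells]\label{prop:comparable}
Let $f$ be a morphism from $Z_n^N$ onto $F$. If $f(w_0)$ and $f(w_1)$ are
comparable, then $F$ is covered.
\end{prop}

\begin{proof}
Call the two cells $m$ and $m'$, in such a way that $f(m)\le f(m')$. Let $R$ be
the ordered set of the rows of $Z_n^N$, and $C$ that of its columns. Let $P$ be
$R$ with a new least point $1$ and a new greatest point $3$, and let $Q$ be
obtained from $C$ in the same way. By Propositions~\ref{prop:least}
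and~\ref{prop:dis}, the frame $P\dis Q$ is covered.

Put $\ell(x)=2$ for $x\in R\cup C$, and $\ell(x)=x$ for $x\in\{0,1,3\}$. We
define $g:P\dis Q\to Z_n^N$. If $\min(\ell(x),\ell(y))\le1$, then $g\pair xy$
is the border point $(\ell(x),\ell(y))$. For the remaining points, with
$x\in R$ and $y\in C$, we let
\[
  g\pair33=\rho,\qquad g\pair x3=x,\qquad g\pair3y=y,\qquad
  g\pair xy=
  \begin{cases}
    m'&\text{if $m'\le x$ and $m'\le y$,}\\
    m&\text{otherwise.}
  \end{cases}
\]
In all cases, $g\pair xy$ has level $(\ell(x),\ell(y))$.

Fix a point $p$ of $P\dis Q$, and let $S=g(\dn p)$ and $S'=\dn g(p)$. We check
that $S$ and $S'$ have the same points, except possibly for $m$.
\begin{itemize}
\item They have the same border points, because $\ell$ takes all the values
$0,\dots,\ell(x)$ on the points less than or equal to $x$.
\item Each of them contains $\rho$ if and only if $p=\pair33$.
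\item They have the same rows: all the rows if $p=\pair33$, the rows $x'\le x$
if $p=\pair x3$ with $x\in R$, and none otherwise. The case of the columns is
symmetric.
\item If $g(p)$ is in the border, neither contains $m'$. Otherwise, $S'$
contains $m'$ if and only if each component of $p$ that is a row or a column is
above $m'$. The same is true of $S$, because there is a row above $m'$, namely
$r_0$ or $r_1$, and a column above $m'$, namely $w_3$.
\end{itemize}

If $g(p)$ is in the border, then neither set contains $m$, and $S=S'$.
Otherwise, each of $S$ and $S'$ contains a cell and all the border points below
it, so it contains $\dn m$ or $\dn m'$. Since $f(m)\in\dn f(m')=f(\dn m')$, the
point $f(m)$ then belongs to both $f(S)$ and $f(S')$.

In all cases, $f(S)=f(S')=\dn f(g(p))$. So $f\circ g$ is a morphism. It reaches
the root of $F$, so $F$ is covered.
\end{proof}

\begin{thm}[Finite images]\label{thm:images}
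For every $z\in Z_n$, every finite image of $\dn z$ is covered.
\end{thm}

\begin{proof}
If $z\ne\rho$, then $z\le z'$ for some row or column $z'$. The frame $\dn z'$
is the completion of a finite board, and it lacks $(3,0)$ or $(0,3)$. It is
covered by Proposition~\ref{prop:onesided}, applied to the identity. We
conclude with Proposition~\ref{prop:covered}.

If $z=\rho$, let $f$ be a morphism from $Z_n$ onto a finite frame $F$. Choose
$N\ge3$ such that $f(Z_n^N)=F$. The restriction of $f$ to $Z_n^N$ is a
morphism: the condition at $\rho$ holds by the choice of $N$, and the sets
$\dn y$, for $y\ne\rho$, are the same in $Z_n^N$ and in $Z_n$. In the three
cases of Proposition~\ref{prop:three}, the frame $F$ is covered by
Propositions~\ref{prop:least}, \ref{prop:onesided}, and~\ref{prop:comparable},
respectively.
\end{proof}

\subsection{Non-axiomatizability}

\begin{thm}[Non-axiomatizability]\label{thm:main}
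Let $L$ be a logic such that $\varphi\in L$ and $L\subseteq\ML$. Then $L$ is
not axiomatizable by Yankov formulas. In particular, neither $\ML$ nor $\Skv$
is.
\end{thm}

\begin{proof}
If $Z_5$ refutes $\chi(F)$, then $F$ is covered, by Theorems~\ref{thm:yankov}
and~\ref{thm:images}. So $F$ validates $\ML$, and $\chi(F)\notin\ML$. Thus
$\Log(Z_5)$ contains all the Yankov formulas of $L$. By
Proposition~\ref{prop:refute}, it does not contain $\varphi$. Hence these
formulas do not axiomatize $L$. The last claim follows from
Proposition~\ref{prop:phi}.
\end{proof}

The same frame answers the modal half of the question. Let $\Box$ quantify over
the points less than or equal to the current one, and let $\ML_\Box$ be the
modal logic of the finite frames $M_I$. The modal Yankov formulas
$\chi_\Box(F)$ are defined for finite rooted preorders $F$. They satisfy the
first item of Theorem~\ref{thm:yankov} for all preorders $G$ \cite{Fine}.

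\begin{cor}[The modal case]
The logic $\ML_\Box$ is not axiomatizable by modal Yankov formulas, either over
$\mathsf{S4}$ or over Grzegorczyk's logic $\mathsf{Grz}$.
\end{cor}

\begin{proof}
As a well-founded partial order, $Z_5$ validates $\mathsf{Grz}$, which contains
$\mathsf{S4}$. Assume that it refutes $\chi_\Box(F)$. Then $F$ is an image of
some $\dn z$. The preorder $F$ is antisymmetric, since two distinct equivalent
points would lift to an infinite decreasing sequence in $Z_5$. By
Theorem~\ref{thm:images}, $F$ is covered, so $\chi_\Box(F)\notin\ML_\Box$.

Thus $Z_5$ validates all the modal Yankov formulas of $\ML_\Box$. But the
G\"odel translation of $\varphi$ is valid in the same frames as $\varphi$. So
it belongs to $\ML_\Box$ and is refuted by $Z_5$.
\end{proof}

\subsection{Logics with the same finite frames}\label{sec:continuum}

Let $K_n$ be the ordered subset $\{r_1,b_1,\dots,b_n,a_1,\dots,a_n,d\}$ of
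$Z_n$. Frames of this shape are a standard source of independent Yankov
formulas. We check that they remain independent inside the frames $Z_n$.

\begin{prop}[Independence]\label{prop:independent}
For $m,n\ge5$, the frame $Z_m$ refutes $\chi(K_n)$ if and only if $m=n$.
\end{prop}

\begin{proof}
In $Z_n$, collapsing $\dn r_1$ to $r_1$ defines a morphism from $\dn d$ onto
$K_n$. So $Z_n$ refutes $\chi(K_n)$.

Conversely, let $z\in Z_m$ and let $f$ be a morphism from $\dn z$ onto $K_n$.
We mark the points of $K_n$ with a bar. We have $f(z)=\bar d$. For each
$j\le n$, let $t_j$ be a minimal point such that $f(t_j)=\bar a_j$. Then
$t_j\ne\rho$, and every point strictly below $t_j$ is sent to $\bar r_1$ or to
some $\bar b_k$. So each of the $n-1$ points $\bar b_k$, for $k\neq j$, is the
image of a lower cover of $t_j$. As $n-1\ge4$, Remark~\ref{rem:covers} gives
$t_j\in\{a_1,\dots,a_m,d\}$. The points $t_j$ are pairwise incomparable. Hence
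$t_j=a_{\sigma(j)}$ for an injection $\sigma$, and $z\ge d$.

Given $j$, choose $k\ne j$. The point $\bar b_j$ is the image of a point
strictly below $a_{\sigma(k)}$. This point is not below $a_{\sigma(j)}$, as
$\bar b_j\not\le\bar a_j$. So it is $b_{\sigma(j)}$, and
$f(b_{\sigma(j)})=\bar b_j$.

Assume that some $i\le m$ is not in the range of $\sigma$. Then $a_i$ is above
all the points $b_{\sigma(j)}$, so $f(a_i)=\bar d$. Hence $\bar a_1$ is the
image of a point strictly below $a_i$. But such a point is strictly below $t_1$
or $t_2$, so its image is $\bar r_1$ or some $\bar b_k$, a contradiction. Thus
$\sigma$ is a bijection and $m=n$.
\end{proof}

\begin{thm}[Degree of the finite model property]\label{thm:continuum}
Let $L$ be a logic such that $\varphi\in L$ and $L\subseteq\ML$. Then
$2^{\aleph_0}$ logics included in $L$ are validated by exactly the same finite
frames as $L$.
\end{thm}

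\begin{proof}
For $S\subseteq\{5,6,\dots\}$, let $L_S=L\cap\bigcap_{n\in S}\Log(Z_n)$.

Every frame that validates $L$ validates $L_S$. Conversely, let $F$ be a finite
rooted frame that validates $L_S$, so that $\chi(F)\notin L_S$. If
$\chi(F)\notin L$, then $F$ validates $L$. Otherwise, some $Z_n$ refutes
$\chi(F)$. Then $F$ is covered, by Theorem~\ref{thm:images}, and again it
validates $L$. The claim extends to all finite frames, since a frame validates
a logic exactly when all its subframes $\dn z$ do.

Let $\psi_n=\varphi\vee\chi(K_n)$, the two disjuncts being written with
disjoint variables. This formula belongs to $L$. By
Propositions~\ref{prop:refute} and~\ref{prop:independent}, it is valid in $Z_m$
for $m\neq n$, and it fails at the root of $Z_n$ under some valuation. So
$\psi_n\in L_S$ if and only if $n\notin S$, and the logics $L_S$ are pairwise
distinct.
\end{proof}

\section{Application to the recognition of finite frames}\label{sec:finite}

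In the previous section, the table had two colours. We now fill it with tiles.
By Proposition~\ref{prop:least}, the indices of its rows and columns can be
stored in covered frames of height $3$, however many they are. This is what
turns a reduction to formulas into a reduction to finite frames.

\subsection{Tilings}

A \emph{domino system} $\mathcal D$ is a finite set $T$ of tiles with two
relations $R_h,R_v\subseteq T\times T$. For $U=\mathbb N$ or
$U=\mathbb Z/n\mathbb Z$, a \emph{tiling} of $U^2$ is a map $\tau:U^2\to T$
such that, for all $i$ and $j$,
\[
  (\tau(i,j),\tau(i+1,j))\in R_h
  \qquad\text{and}\qquad
  (\tau(i,j),\tau(i,j+1))\in R_v.
\]
The system is \emph{periodic} if it tiles $(\mathbb Z/n\mathbb Z)^2$ for some
$n\ge1$. By doubling $n$, we can assume it to be even. We use the following
theorem of Gurevich and Koryakov \cite{GK}.

\begin{thm}[Inseparability]\label{thm:GK}
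No decidable set of domino systems contains all the periodic systems and only
systems that tile $\mathbb N^2$.
\end{thm}

We use four \emph{sorts}: $h_0$ and $h_1$ for the even and odd horizontal
coordinates, and $v_0$ and $v_1$ for the even and odd vertical ones. We write
$\bar s$ for the sort with the same direction as $s$ and the other parity.
Below, $s$ and $s'$ range over all the sorts, $h$ over $\{h_0,h_1\}$, and $v$
over $\{v_0,v_1\}$.

\begin{defi}[The formula $\theta_{\mathcal D}$]
Take variables $p_1$, $p_2$, $q_s$, $e_s$, and $d_{h,v,t}$ for $t\in T$. Let
$A^s_k=\neg q_s\imp p_k$. The formula $\theta_{\mathcal D}$ is the implication
whose premise is the conjunction of all the formulas
\begin{align}
  &\neg(\neg q_s\wedge\neg q_{s'})&&\text{for $s\ne s'$,}\label{t:disjoint}\\
  &(A_2^{\bar s}\imp A_1^{\bar s}\vee e_s)\imp A_1^s\vee A_2^{\bar s},
    \label{t:succ}\\
  &\textstyle\big(\bigwedge_{t\in T}d_{h,v,t}\big)\imp A_1^h\vee A_1^v,
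    \label{t:tile}\\
  &A_2^h\wedge A_2^{\bar h}\wedge A_2^v
    \imp e_h\vee d_{h,v,t}\vee d_{\bar h,v,t'}
    &&\text{for $(t,t')\notin R_h$,}\label{t:hor}\\
  &A_2^v\wedge A_2^{\bar v}\wedge A_2^h
    \imp e_v\vee d_{h,v,t}\vee d_{h,\bar v,t'}
    &&\text{for $(t,t')\notin R_v$,}\label{t:ver}
\end{align}
and whose conclusion is $\bigvee_s\big(A_2^s\vee(A_2^s\imp A_1^s)\big)$.
\end{defi}

Information is carried by failure: $e_s$ fails at a point that contains a
coordinate of sort $s$ and its successor, and $d_{h,v,t}$ fails at a point that
contains two coordinates where the tile $t$ is placed.

\begin{prop}[From a refutation to a tiling]\label{prop:sound}
If $\theta_{\mathcal D}\notin\Skv$, then $\mathcal D$ tiles $\mathbb N^2$.
\end{prop}

\begin{proof}
Under some valuation on some $M_I$, a point forces the premise of
$\theta_{\mathcal D}$ but not its conclusion. As $\dn X=M_X$, we can assume
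that this point is $I$. The sets $I_s=\{i\mid\{i\}\Vdash\neg q_s\}$ are
pairwise disjoint by \eqref{t:disjoint}. By Proposition~\ref{prop:restriction},
whether a set $U$ forces $A_k^s$ depends only on $U\cap I_s$.

A \emph{coordinate} of sort $s$ is a non-empty subset of $I_s$ that forces
$A_2^s$ and not $A_1^s$. If $U$ forces $A_2^s$ and not $A_1^s$, then
$U\cap I_s$ is such a coordinate. As the conclusion fails at $I$, there is a
coordinate of each sort $s$, and $I_s$ is a non-empty set that does not force
$A_2^s$.

Let $X$ be a coordinate of sort $s$. The set $X\cup I_{\bar s}$ forces neither
$A_1^s$ nor $A_2^{\bar s}$. By \eqref{t:succ}, it has a subset $U$ that forces
$A_2^{\bar s}$ but neither $A_1^{\bar s}$ nor $e_s$. Then
$X'=U\cap I_{\bar s}$ is a coordinate of sort $\bar s$. Moreover
$X\cup X'\nVdash e_s$, because $U\subseteq X\cup X'$.

By iteration, we obtain coordinates $X_i$ of sort $h_i$ and $Y_j$ of sort
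$v_j$, for $i,j\in\mathbb N$, such that
\[
  X_i\cup X_{i+1}\nVdash e_{h_i}
  \qquad\text{and}\qquad
  Y_j\cup Y_{j+1}\nVdash e_{v_j},
\]
the indices of the sorts being read modulo $2$. By \eqref{t:tile}, we can
choose a tile $\tau(i,j)$ such that
$X_i\cup Y_j\nVdash d_{h_i,v_j,\tau(i,j)}$.

The set $X_i\cup X_{i+1}\cup Y_j$ forces
$A_2^{h_i}\wedge A_2^{h_{i+1}}\wedge A_2^{v_j}$. It forces none of $e_{h_i}$,
$d_{h_i,v_j,\tau(i,j)}$, and $d_{h_{i+1},v_j,\tau(i+1,j)}$. By \eqref{t:hor},
we have $(\tau(i,j),\tau(i+1,j))\in R_h$. The vertical condition follows in the
same way from \eqref{t:ver}.
\end{proof}

\begin{prop}[From a tiling to a refutation]\label{prop:complete}
If $\mathcal D$ is periodic, then $\theta_{\mathcal D}$ is refuted by a covered
frame of height at most $12$.
\end{prop}

\begin{proof}
Let $\tau$ be a tiling of $(\mathbb Z/n\mathbb Z)^2$, with $n$ even. For each
sort $s$, let $P_s$ be the antichain of the residues modulo $n$ that have the
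parity of $s$, with a new least point and a new greatest point. Let $\ell$ take
the value $1$ on the least point, $2$ on the residues, $3$ on the greatest
point, and $0$ on the point added by the operation $\dis$. By
Propositions~\ref{prop:least} and~\ref{prop:dis}, the frame
\[
  G=P_{h_0}\dis P_{h_1}\dis P_{v_0}\dis P_{v_1}
\]
is covered. Its points are quadruples $x=(x_s)_s$. The number
$\sum_s\ell(x_s)$ lies between $1$ and $12$ and is strictly increasing in $x$,
so $G$ has height at most $12$.

Consider the following valuation.
\begin{itemize}
\item The variable $q_s$ holds at $x$ when $\ell(x_s)=0$.
\item The variable $p_k$ holds at $x$ when $\ell(x_s)\le k$ for all $s$.
\item The variable $e_s$ fails at $x$ exactly when there is a residue
$i\in P_s$ such that $i\le x_s$ in $P_s$ and $i+1\le x_{\bar s}$ in
$P_{\bar s}$.
\item The variable $d_{h,v,t}$ fails at $x$ exactly when there are residues
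$i\le x_h$ in $P_h$ and $j\le x_v$ in $P_v$ such that $\tau(i,j)=t$.
\end{itemize}
Then $\neg q_s$ holds at $x$ if and only if $\ell(x_{s'})=0$ for all
$s'\neq s$. Hence \eqref{t:disjoint} holds everywhere, and $A_k^s$ holds at $x$
if and only if $\ell(x_s)\le k$. So the conclusion of $\theta_{\mathcal D}$
fails at the root. We check that the other premises hold everywhere.
\begin{itemize}
\item If $x$ forces neither $A_1^s$ nor $A_2^{\bar s}$, then there is a residue
$i\le x_s$, and $x_{\bar s}$ is the greatest point. Replacing $x_{\bar s}$ with
$i+1$ gives a point below $x$ that forces $A_2^{\bar s}$ but neither
$A_1^{\bar s}$ nor $e_s$. This proves \eqref{t:succ}.
\item If $x$ forces neither $A_1^h$ nor $A_1^v$, then there are residues
$i\le x_h$ and $j\le x_v$, and $d_{h,v,\tau(i,j)}$ fails at $x$. This proves
\eqref{t:tile}.
\item If $x$ forces $A_2^h\wedge A_2^{\bar h}\wedge A_2^v$ and none of $e_h$,
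$d_{h,v,t}$, and $d_{\bar h,v,t'}$, then $x_h$, $x_{\bar h}$, and $x_v$ are
residues $i$, $i+1$, and $j$, with $t=\tau(i,j)$ and $t'=\tau(i+1,j)$. So
$(t,t')\in R_h$. This proves \eqref{t:hor}, and the proof of \eqref{t:ver} is
symmetric.\qedhere
\end{itemize}
\end{proof}

\subsection{Undecidability}

The size of the frame $G$ depends on the period. We remove this dependence with
the usual local finiteness argument for frames of bounded height. Let
$N(m,0)=0$ and $N(m,k+1)=2^{m+N(m,k)}$.

\begin{prop}[Small images]\label{prop:small}
If a formula with $m$ variables is refuted by a finite frame of height at most
$k$, then it is refuted by an image of this frame that has height at most $k$
and at most $N(m,k)$ points.
\end{prop}

\begin{proof}
Fix a refuting valuation of the $m$ variables. If two distinct points force the
same variables and have the same points strictly below them, identify them. The
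quotient map is a morphism that preserves the valuation, hence the forcing
relation, and it does not increase the height. Repeat this as long as possible.

In the resulting frame, a point is determined by the variables it forces and
the set of the points strictly below it. By induction on $j$, there are thus at
most $N(m,j)$ points $x$ such that $\dn x$ has height at most $j$.
\end{proof}

\begin{thm}[Undecidability]\label{thm:undecidable}
Let $L$ be a logic such that $\Skv\subseteq L\subseteq\ML$. It is undecidable
whether a finite rooted frame of height at most $12$ validates $L$.
Equivalently, it is undecidable whether its Yankov formula belongs to $L$.
\end{thm}

\begin{proof}
For a domino system $\mathcal D$, let $m$ be the number of variables of
$\theta_{\mathcal D}$. Call $\mathcal D$ \emph{accepted} if
$\theta_{\mathcal D}$ is refuted by a rooted frame that validates $L$, has
height at most $12$, and has at most $N(m,12)$ points. Up to isomorphism, there
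are finitely many frames to examine. So, if the problem of the statement were
decidable, the set of the accepted systems would be decidable as well.

Every periodic system is accepted, by Propositions~\ref{prop:complete}
and~\ref{prop:small}, because covered frames validate $\ML$ and hence $L$. If
$\mathcal D$ is accepted, then $\theta_{\mathcal D}\notin L$, so
$\theta_{\mathcal D}\notin\Skv$, and $\mathcal D$ tiles $\mathbb N^2$ by
Proposition~\ref{prop:sound}. By Theorem~\ref{thm:GK}, the set of the accepted
systems is not decidable. The second formulation follows from
Theorem~\ref{thm:yankov}.
\end{proof}

\begin{cor}[Separation by a finite frame]
Some finite rooted frame of height at most $12$ validates $\Skv$ and not $\ML$.
Its Yankov formula belongs to $\ML\setminus\Skv$.
\end{cor}

\begin{proof}
Consider the finite rooted frames of height at most $12$. Those that validate
$\ML$ are the covered ones, so they form a recursively enumerable set. The
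logic $\Skv$ is recursively enumerable \cite{Skvortsov}. So, by
Theorem~\ref{thm:yankov}, those that do not validate $\Skv$ also form a
recursively enumerable set. The two sets are disjoint. If every frame belonged
to one of them, they would be decidable, which contradicts
Theorem~\ref{thm:undecidable}.
\end{proof}

\section{Conclusion}

In \cite{DD}, the constructor $\inlr$ keeps two proofs where the usual rules
keep only one. Applied to frames, it places a table inside every disjunction,
and hence inside the Medvedev frames. A single property of tables, that rows
meet columns, gives a formula of Medvedev's logic that does not follow from its
Yankov formulas. This answers Shehtman's question in the negative, in both the
intuitionistic and the modal case, and shows that the degree of the finite
model property of $\ML$ is $2^{\aleph_0}$. The same tables, filled with tiles,
show that the finite frames of $\ML$ cannot be recognized.

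The formula $\varphi$ already belongs to $\Skv$. Our argument therefore does
not tell whether $\ML$ can be obtained from $\Skv$ by adding Yankov formulas,
and we leave this question open. We have also not tried to determine the least
height for which Theorem~\ref{thm:undecidable} holds.

\end{document}
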